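# Exact transport statistics of disordered wires with an arbitrary Lyapunov spectrum in the unitary symmetry class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact solution of the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation in the unitary class describes $N$ equivalent channels, whose Lyapunov exponents have the fixed ratios $1:3:5:\cdots$. We extend it to arbitrary exponents. For any prescribed spectrum we give a white-noise Hamiltonian whose transmission eigenvalues obey a closed Fokker-Planck equation, and whose statistics also follow from a maximum entropy principle. We calculate all $m$-point correlation functions, and the mean and variance of the conductance, for every length and channel number. The insulating regime has three different decay laws. The limit $N\to\infty$ gives an infinite-parameter family of thick wires, of which the non-linear $\sigma$-model is one member.

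---

Localization in a quasi one-dimensional wire can be described by the supersymmetric $\sigma$-model [1,2] or by a Fokker-Planck equation for the transmission eigenvalues $T_i=(1+\lambda_i)^{-1}=\cosh^{-2}x_i$ [3]. For $N$ equivalent channels without time-reversal symmetry, this is the DMPK equation

$$
\frac{\partial p}{\partial t}=4\sum_{i=1}^N\frac{\partial}{\partial\lambda_i}\,\lambda_i(1+\lambda_i)\,J\,\frac{\partial}{\partial\lambda_i}\frac pJ ,\qquad J=V(\lambda)^2 . \tag{1}
$$

Here $V(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$, and $t=L/2\xi$ is the length in units of twice the localization length. All $\lambda_i$ vanish at $t=0$. The conductance is $g=\sum_iT_i$.

Beenakker and Rejaei solved Eq. (1) [4]. Frahm obtained its correlation functions and first two conductance moments, and showed that these moments tend to those of the $\sigma$-model as $N\to\infty$ [5]. Brouwer and Frahm extended the equivalence to all correlation functions and all three Wigner-Dyson classes [6]. Recently Wang and Wolfs derived the local limits of the unitary solution, proved its universal conductance fluctuations, and constructed a larger class of isotropic ensembles [7].

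Equation (1) leaves no freedom in the Lyapunov spectrum. For the ordered eigenvalues it gives $x_j/2t\to\rho_j$, where $\rho_j=2j-1$. Generalizations have been proposed to describe other spectra [8,9], but they rest on approximations for the eigenvectors of the transfer matrix. We know of no solution at all lengths for a wire with an arbitrary spectrum.

This letter gives such a solution for any exponents $0\le\nu_1\le\cdots\le\nu_N$. The main results are the Fokker-Planck equation (4), the correlation functions (14), the conductance moments (15)–(18), and the thick-wire limit (24). The solution of Ref. [5] is the case $\nu=\rho$. We use the known relation between Brownian motion with drift and Doob transforms [10], which has been applied to other matrix ensembles in Ref. [11].

We measure the position $s$ in units of $2\xi$ and consider, at zero energy, the Hermitian Hamiltonian

$$
\mathcal H=\begin{pmatrix}-W(s)&\partial_s+\Phi^\dagger(s)\\-\partial_s+\Phi(s)&0\end{pmatrix}. \tag{2}
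$$

The $N\times N$ matrices $\Phi$ and $W$ vanish in the ideal leads, that is, outside $0\le s\le t$. The potential $W$ is Hermitian. The mass $\Phi$ is upper triangular with real diagonal, and channel $j$ has its own gap, $\langle\Phi_{jj}\rangle=2\nu_j$. The fluctuations are independent Gaussian white noises in the Stratonovich sense, with circular complex off-diagonal entries. The coefficients of $\delta(s-s')$ in their covariances are

$$
\langle\delta\Phi_{jj}^2\rangle=2,\qquad\langle|\Phi_{ij}|^2\rangle=8\quad(i<j),\qquad\langle W_{ij}W_{kl}\rangle=8\,\delta_{il}\delta_{jk}. \tag{3}
$$

Spectral and localization properties of related models, with $N=1$ or with $W=0$, were studied in Ref. [12].

We claim that the transmission eigenvalues of this wire form a Markov process, which obeys Eq. (1) with $J$ replaced by

$$
J_\nu=\big(\det[\varphi_{\nu_j}(\lambda_i)]\big)^2,\qquad
\varphi_\nu(\lambda)=P_{(\nu-1)/2}(1+2\lambda). \tag{4}
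$$

Here $P$ is the Legendre function. For $\nu=\rho$ the $\varphi_{\nu_j}$ are polynomials of degrees $0,\dots,N-1$, so that $J_\rho\propto J$. We write formulas for distinct exponents. Coinciding exponents follow by continuity, after dividing the determinant by $V(\nu^2)$.

To prove the claim, consider the transfer matrix, defined by

$$
\frac{dM}{ds}=YM,\qquad M(0)=1,\qquad Y=\begin{pmatrix}\Phi&0\\W&-\Phi^\dagger\end{pmatrix}. \tag{5}
$$

Current conservation places $M$ in $G=U(N,N)$, and its singular values are $e^{\pm x_i}$. Reversing the order of the first $N$ basis vectors makes $M$ triangular. Its Lyapunov exponents are therefore the growth rates of its diagonal entries, so $x_j/2t\to\nu_j$ almost surely and in mean.

Let $\mathcal K\simeq U(N)\times U(N)$ be the unitary subgroup of $G$. We give $G/\mathcal K$ the invariant metric

$$|Y|^2=\operatorname{tr}\big[(\Phi+\Phi^\dagger)/2\big]^2+\tfrac14\operatorname{tr}W^2 .$$

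The $x_i$ are radial coordinates on this space. For the Brownian motion generated by its Laplacian $\Delta$, they obey Eq. (1) [13].

The matrices $Y$ of the above triangular form generate the Iwasawa subgroup of $G$, which acts simply transitively on $G/\mathcal K$ [14]. In an orthonormal basis $e_\alpha$ of left-invariant vector fields on this subgroup,

$$\Delta=\sum_\alpha e_\alpha^2-\sum_\alpha(\operatorname{tr}\operatorname{ad}e_\alpha)\,e_\alpha .$$

Only the generators $H_j$ of the diagonal entries $\Phi_{jj}$ have a non-zero trace. The entries of $\Phi$ contribute $2(N-j)-2(j-1)$ to it, and those of $W$ contribute $-2N$. Hence

$$
\Delta=\sum_\alpha e_\alpha^2+2\sum_j\rho_jH_j . \tag{6}
$$

The inverse $S=M^{-1}$ has the same singular values as $M$ and satisfies $dS/ds=-SY$. The noise (3) has strength 2 in every orthonormal direction, so $S$ has the generator $\sum_\alpha e_\alpha^2-2\sum_j\nu_jH_j$. This differs from (6) only in the drifts of the independent Gaussian processes $a_j=\ln S_{jj}$. By the Cameron-Martin formula, the path of $S$ has the density

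$$
\exp\big[-(\nu+\rho)\cdot a(t)-t(|\nu|^2-|\rho|^2)\big] \tag{7}
$$

relative to Brownian motion.

Brownian motion from the origin is invariant under $\mathcal K$, which leaves the $x_i$ unchanged. To find the law of the path $x(s)$, we may therefore average (7) over $\mathcal K$. The average of $e^{-(\nu+\rho)\cdot a}$ is Harish-Chandra's integral for the spherical function $F_\nu$, which is invariant under permutations and sign changes of the $\nu_j$ [14]. For $U(N,N)$ this function is [15]

$$
F_\nu(\lambda)=C_N\,\frac{\det[\varphi_{\nu_j}(\lambda_i)]}{V(\lambda)\,V(\nu^2)},\qquad F_\nu(0)=1 .
$$

The eigenvalue process is thus the Doob transform of the DMPK process by $F_\nu$. This transform replaces $J$ by $JF_\nu^2\propto J_\nu$, which proves (4). It also gives the joint distribution

$$
p_\nu(\lambda,t)=F_\nu(\lambda)\,e^{-t(|\nu|^2-|\rho|^2)}\,p_\rho(\lambda,t), \tag{8}
$$

where $p_\rho$ is the DMPK distribution.

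A one-parameter subfamily needs no triangular couplings. Keep $W$ as before, and take $\Phi=2\mu+\delta\Phi$ with Hermitian white noise, $\langle\delta\Phi_{ij}\delta\Phi_{kl}\rangle=2\delta_{il}\delta_{jk}$. Let $e_\alpha$ now run over Hermitian $\Phi$ and $W$, which form an invariant complement to the stabilizer $U(N)$ in the block-triangular group. The same formula for the Laplacian gives $\Delta=\sum_\alpha e_\alpha^2+2N\sum_jH_j$. Only the drift of $\sum_ja_j$ differs from Brownian motion, and the density is (7) with $\nu_j+\rho_j=\mu+N$. This wire therefore has the spectrum

$$
\{\nu_j\}=\{\,|\mu+N+1-2j|\,\}_{j=1}^N . \tag{9}
$$

The DMPK equation is recovered at $\mu=N$.

Equation (8) can also be reached without a Hamiltonian. Let $q_t$ be any family of distributions with $\langle x_j\rangle/2t\to\nu_j$, and let $\mathcal D$ denote relative entropy. From (8),

$$\mathcal D(q_t|p_\rho)=\mathcal D(q_t|p_\nu)+\langle\ln F_\nu\rangle_{q_t}-t(|\nu|^2-|\rho|^2).$$

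For ordered $x$ one has $\ln F_\nu=(\nu-\rho)\cdot x+O(\ln(2+|x|))$ uniformly [16]. Consequently

$$
\liminf_{t\to\infty}\ t^{-1}\mathcal D(q_t|p_\rho)\ \ge\ |\nu-\rho|^2, \tag{10}
$$

with equality for $q_t=p_\nu$. So $p_\nu$ maximizes the entropy per unit length, relative to the isotropic wire, when the Lyapunov exponents are prescribed.

We now calculate the correlation functions $R_m=\frac{N!}{(N-m)!}\int p_\nu\,d\lambda_{m+1}\cdots d\lambda_N$. The solution of Eq. (1) is [4,5]

$$
p_\rho\propto V(\lambda)\det[g_{j-1}(\lambda_i)],\qquad
g_m(\lambda)=\int_0^\infty d\omega(k)\,k^{2m}e^{-k^2t}\varphi_{ik}(\lambda), \tag{11}
$$

with $d\omega(k)=\frac k2\tanh\frac{\pi k}2\,dk$. In the product (8) the Vandermonde determinant cancels. What remains is a product of two determinants, which we biorthogonalize as in Refs. [5,17].

The function $g_0$ is the heat kernel of $D=4\partial_\lambda\lambda(1+\lambda)\partial_\lambda+1$, started from $\delta(\lambda)$. It and its $t$-derivatives have Gaussian tails in $x$. Since $D\varphi_\nu=\nu^2\varphi_\nu$ and $g_m=(-\partial_t)^mg_0$, we have

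$$
\int_0^\infty\varphi_\nu\,g_m\,d\lambda=(-\nu^2)^me^{\nu^2t} \tag{12}
$$

for every complex $\nu$. Define

$$
Q_j=e^{-\nu_j^2t}\varphi_{\nu_j},\qquad
h_j=\int_0^\infty d\omega(k)\,L_j(k^2)\,e^{-k^2t}\varphi_{ik},\qquad
L_j(z)=\prod_{l\ne j}\frac{z+\nu_l^2}{\nu_l^2-\nu_j^2}. \tag{13}
$$

By (12), $\int Q_jh_l\,d\lambda=L_l(-\nu_j^2)=\delta_{jl}$. The $h_j$ span the same space as $g_0,\dots,g_{N-1}$, so $p_\nu=\det[Q_j(\lambda_i)]\det[h_j(\lambda_i)]/N!$. The standard theorem on biorthogonal ensembles [17] now gives

$$
R_m(\lambda_1,\dots,\lambda_m)=\det[K_N(\lambda_a,\lambda_b)]_{a,b=1}^m,\qquad
K_N(\lambda,\lambda')=\sum_{j=1}^NQ_j(\lambda)\,h_j(\lambda'). \tag{14}
$$

This holds for every $m$, $N$, $t>0$ and every spectrum.

We turn to the conductance. In terms of the matrices $A^{(n)}_{jl}=\int T^nQ_jh_l\,d\lambda$, Eq. (14) gives

$$
\langle g\rangle=\operatorname{tr}A^{(1)},\qquad
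\operatorname{var}g=\operatorname{tr}A^{(2)}-\operatorname{tr}\big(A^{(1)}\big)^2 . \tag{15}
$$

In Ref. [5] the $\lambda$-integrals were evaluated by polynomial division. That is no longer possible, but they still have a closed form. Let $\psi$ be the digamma function, and put

$$c(\nu)=\cos\tfrac{\pi\nu}2,\qquad\Psi(\nu)=\psi\big(\tfrac{1+\nu}2\big)+\psi\big(\tfrac{1-\nu}2\big).$$

Define

$$
B_1(\nu,\kappa)=\Psi(\nu)-\Psi(\kappa),\qquad
B_2(\nu,\kappa)=\tfrac14(2-\nu^2-\kappa^2)\,B_1+\tfrac12(\nu^2-\kappa^2), \tag{16}
$$

$$
I_n(\nu,\kappa)=\frac{c(\nu)\,c(\kappa)\,B_n(\nu,\kappa)}{c(\nu)^2-c(\kappa)^2}, \tag{17}
$$

with removable singularities filled in. Then, for $n=1,2$,

$$
\begin{aligned}
A^{(n)}_{jl}=e^{-\nu_j^2t}\Big[&\int_0^\infty d\omega(k)\,L_l(k^2)\,e^{-k^2t}I_n(\nu_j,ik)\\
&+\sum_{1\le r<\nu_j/2}(-1)^{r-1}\kappa_r\,B_n(\nu_j,\kappa_r)\,L_l(-\kappa_r^2)\,e^{\kappa_r^2t}\Big],
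\end{aligned} \tag{18}
$$

where $\kappa_r=\nu_j-2r$.

To derive (18), we first show that $I_n=\int T^n\varphi_\nu\varphi_\kappa\,d\lambda$ when $|\operatorname{Re}\nu|,|\operatorname{Re}\kappa|<1$. The function $\varphi_\nu(\lambda)={}_2F_1(\frac{1+\nu}2,\frac{1-\nu}2;1;-\lambda)$ is analytic off $(-\infty,-1]$. With $q_\nu=(1-\nu^2)/4$ and Euler's constant $\gamma$, its expansions at $0$ and $-1$ are [18]

$$
\begin{aligned}
\varphi_\nu(-\epsilon)&=1+q_\nu\epsilon+O(\epsilon^2),\\
\varphi_\nu(\epsilon-1)&=-\frac{c(\nu)}\pi\Big[\varphi_\nu(-\epsilon)\big(\ln\epsilon+2\gamma+\Psi(\nu)\big)+(1-2q_\nu)\epsilon+O(\epsilon^2)\Big].
\end{aligned} \tag{19}
$$

Both remainders are analytic at $\epsilon=0$. Hence $\varphi_\nu(w-1)$ jumps by $-2ic(\nu)\varphi_\nu(-w)$ across the negative $w$ axis. Now consider

$$U(w)=c(\nu)\,\varphi_\nu(w-1)\,\varphi_\kappa(-w)-c(\kappa)\,\varphi_\kappa(w-1)\,\varphi_\nu(-w).$$

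The jumps of its two terms cancel on $w>1$. At $w=-\lambda<0$ it jumps by $-2i[c(\nu)^2-c(\kappa)^2]\varphi_\nu(\lambda)\varphi_\kappa(\lambda)$. It vanishes at infinity and has at most logarithmic singularities at $0$ and $1$. Liouville's theorem therefore gives

$$
\int_0^\infty\frac{\varphi_\nu(\lambda)\varphi_\kappa(\lambda)}{\lambda+w}\,d\lambda=\frac{\pi\,U(w)}{c(\nu)^2-c(\kappa)^2}. \tag{20}
$$

Inserting (19) yields $\pi U(1-\epsilon)=c(\nu)c(\kappa)[B_1+\epsilon B_2+o(\epsilon)]$. Comparing the first two orders in $\epsilon$ proves the statement about $I_n$.

For $\kappa=ik$ the integral converges absolutely in the wider strip $|\operatorname{Re}\nu|<2$. Interchanging the $k$- and $\lambda$-integrations proves (18) there, with an empty sum.

The integral $\int T^n\varphi_\nu h_l\,d\lambda$ is entire in $\nu$, so larger exponents follow by analytic continuation. For even $f$ we write

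$$\int_0^\infty d\omega(k)\,f(ik)=-\frac1{4i}\int_{-i\infty}^{i\infty}\kappa\tan\frac{\pi\kappa}2\,f(\kappa)\,d\kappa ,$$

and increase $\operatorname{Re}\nu$ at a small non-zero $\operatorname{Im}\nu$. Since $c\Psi$ is entire, the only poles of $I_n$ are at $\kappa=\pm\nu+2r$ with integer $r\ne0$. The pair $\kappa=\pm(\nu-2r)$ crosses the contour when $\operatorname{Re}\nu$ passes $2r$.

At $\kappa=\nu-2r$, the residue of $I_n$ is $c(\nu)B_n/(\pi\sin\frac{\pi\kappa}2)$, and $c(\nu)/c(\kappa)=(-1)^r$. The two poles contribute equally. Together they add $(-1)^{r-1}\kappa B_nL_l(-\kappa^2)e^{\kappa^2t}$, which is the $r$-th term of (18).

Finally, for real $\nu$ the denominator of $I_n(\nu,ik)$ is $-\sin^2\frac{\pi\nu}2-\sinh^2\frac{\pi k}2$. Its double zero at even $\nu$ and $k=0$ is compensated by $d\omega$. Even exponents therefore follow by dominated convergence, which completes the derivation.

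For $\nu=\rho$, each $\kappa_r$ is itself one of the exponents, so the finite sum drops out of $A^{(1)}_{jj}$. Also $I_1(2j-1,ik)=(-1)^{j-1}\pi/\cosh\frac{\pi k}2$. The mean in (15) then reduces to that of Ref. [5].

We next take $t\to\infty$ at fixed $N$ and fixed distinct exponents. By (18), row $j$ of $A^{(n)}$ is $O(e^{-\Gamma(\nu_j)t})$, where $\Gamma(\nu)=\nu^2$ for $\nu\le2$ and $\Gamma(\nu)=4(\nu-1)$ for $\nu\ge2$. Since $\Gamma$ is strictly increasing, the first row dominates. We use $d\omega\simeq\frac\pi4k^2dk$ and $I_1(2,ik)\simeq16/(\pi k)^2$ at small $k$, together with $B_1(\nu,\nu-2)=4/(\nu-1)$. This gives

$$
\langle g\rangle\simeq
\begin{cases}
\dfrac{\pi^{3/2}}{16}\,I_1(\nu_1,0)\,L_1(0)\;t^{-3/2}e^{-\nu_1^2t},&\nu_1<2,\\[2mm]
2L_1(0)\,(\pi t)^{-1/2}e^{-4t},&\nu_1=2,\\[2mm]
\dfrac{4(\nu_1-2)}{\nu_1-1}\,L_1\big(-(\nu_1-2)^2\big)\,e^{-4(\nu_1-1)t},&\nu_1>2.
\end{cases} \tag{21}
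$$

The factor $t^{-3/2}$ found in Ref. [5] thus survives only for $\nu_1<2$. At the delocalized point $\nu_1=0$ we have $L_1(0)=1$ and $I_1(0,0)=14\zeta(3)/\pi^2$. There

$$\langle g\rangle\simeq\frac{7\zeta(3)}{8\sqrt\pi}\,t^{-3/2},$$

independently of $N$ and of the other exponents.

For the second moment, the difference $\langle g^2\rangle-\operatorname{tr}A^{(2)}$ is a sum of $2\times2$ minors of $A^{(1)}$. It is $O(e^{-[\Gamma(\nu_1)+\Gamma(\nu_2)]t})$ and can be dropped. For $\nu_1<2$ we obtain

$$
\lim_{t\to\infty}\frac{\langle g^2\rangle}{\langle g\rangle}=\frac{2-\nu_1^2}4+\frac{\nu_1^2}{2[\Psi(\nu_1)-\Psi(0)]}. \tag{22}
$$

For $\nu_1\ge2$ the limit is zero, because $B_2(\nu,\nu-2)=0$.

The right side of (22) is the mean of $T$ with weight $T\varphi_{\nu_1}\varphi_0\,d\lambda$. For $\nu>\nu'\ge0$, the Wronskian of $D$ shows that $\varphi_\nu/\varphi_{\nu'}$ increases with $\lambda$. The ratio (22) therefore decreases strictly, from $\frac12-\frac1{7\zeta(3)}$ at $\nu_1=0$ to zero at $\nu_1=2$. It takes the DMPK value $1/4$ only at $\nu_1=1$.

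We now let the number of channels grow. Let $\nu_1,\nu_2,\dots$ be any positive sequence with $\sum_j\nu_j^{-4}<\infty$, of which the wire uses the first $N$ terms. Put $\sigma_N=\sum_{j\le N}\nu_j^{-2}$ and

$$E_N(z)=e^{tz}\prod_{j\le N}(1-z/\nu_j^2).$$

Let $\mathcal C$ run along straight rays from $e^{-i\pi/4}\infty$ to $0$ and on to $e^{i\pi/4}\infty$. Laplace's integral for the Legendre function gives $|\varphi_\nu|\le e^{(|\nu|+1)x}$ and $|\varphi_{ik}|\le1$. We can therefore close $\mathcal C$ to the right, and the residues at $z=\nu_j^2$ show that

$$
K_N(\lambda,\lambda')=\int_0^\infty d\omega(k)\int_{\mathcal C}\frac{dz}{2\pi i}\,
\frac{E_N(-k^2)}{E_N(z)}\,\frac{\varphi_{\sqrt z}(\lambda)\,\varphi_{ik}(\lambda')}{z+k^2}. \tag{23}
$$

For $\nu=\rho$, a double-integral form of the kernel was given in Ref. [7].

Suppose that $t-\sigma_N\to\tau$, with $\tau>-\sigma_\infty$. Every real $\tau$ is allowed if $\sigma_\infty=\infty$. Then all $R_m$ converge locally uniformly, and their limit is given by (14) and (23) with $E_N$ replaced by

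$$
E(z)=e^{\tau z}\prod_{j=1}^\infty\big(1-z/\nu_j^2\big)\,e^{z/\nu_j^2}. \tag{24}
$$

Indeed, $E_N\to E$ pointwise, so we need only an integrable bound. For $u=re^{\pm i\pi/4}$,

$$|1-u|\ge2^{-1/2},\qquad\frac{d}{dr}\ln|(1-u)e^u|=\frac{r^2}{\sqrt2\,|1-u|^2}\ge0 .$$

Thus $|(1-u)e^u|\ge1$ on these rays, while $(1+v)e^{-v}\le1$ for $v\ge0$. Choose $n$ and $b$ with $0<b<\tau+\sigma_n$, and apply the last two inequalities to the factors with $j>n$. For all large $N$ and $z\in\mathcal C$,

$$|E_N(z)|\ge2^{-n/2}e^{b\operatorname{Re}z},\qquad0<E_N(-k^2)\le e^{-bk^2}\prod_{j\le n}(1+k^2/\nu_j^2).$$

Since $|z+k^2|\ge k^2$ on $\mathcal C$, dominated convergence applies, locally uniformly in $\lambda$ and $\lambda'$.

If $\sigma_\infty$ is finite, this is a limit at fixed $t$. The spectrum $\nu=\rho$ gives $E(z)=e^{tz}\cos(\frac\pi2\sqrt z)$, the thick DMPK wire, which is equivalent to the $\sigma$-model [6]. The wire (9), at fixed $\mu$ and fixed parity of $N$, gives

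$$E(z)=e^{tz}\,\frac{\cos\pi\sqrt z-\cos\pi\delta}{1-\cos\pi\delta},\qquad\delta=\mu+N+1\pmod2,\quad\delta\ne0 .$$

Its thick-wire limit thus has two scaling parameters, $t$ and $\delta$. If instead $\sigma_\infty=\infty$, the limit is reached in a window of width of order one around the diverging length $t=\sigma_N$. For example, $\nu_j=\sqrt j$ places this window at $t\simeq\ln N$.

We can now say which predictions of the $\sigma$-model depend on the spectrum. The ensembles (3) with exponents $\nu$ and $\rho$ differ only in the mean of the diagonal of $\Phi$, so their relative entropy is $|\nu-\rho|^2t$. By Pinsker's inequality, every event defined by the transmission eigenvalues satisfies

$$
|\operatorname{Prob}_\nu-\operatorname{Prob}_\rho|\le|\nu-\rho|\sqrt{t/2}, \tag{25}
$$

for every $N$. If $\sum_j(\nu_j-\rho_j)^2<\infty$, all limit laws in the metallic regime $t\to0$ are therefore those of the DMPK equation and the $\sigma$-model. The insulating regime is less robust. By (21) and (22), changing the single exponent $\nu_1$ changes both the decay of $\langle g\rangle$ and the ratio $\langle g^2\rangle/\langle g\rangle$, however large $N$ is.

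The solution has definite limits. In the Hamiltonian (2), the potential acts on one spinor component, its strength relative to the mass disorder is fixed, and a general spectrum requires triangular couplings. We do not claim that a generic anisotropic wire obeys (4). For $N\to\infty$ we have proved convergence of the correlation functions, but not of the conductance moments. Closed expressions for the orthogonal and symplectic classes with an arbitrary spectrum remain to be found.

---

[1] K. B. Efetov, Adv. Phys. **32**, 53 (1983).

[2] M. R. Zirnbauer, Phys. Rev. Lett. **69**, 1584 (1992); A. D. Mirlin, A. Müller-Groeling, and M. R. Zirnbauer, Ann. Phys. (N.Y.) **236**, 325 (1994).

[3] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[4] C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. **71**, 3689 (1993); Phys. Rev. B **49**, 7499 (1994).

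[5] K. Frahm, Phys. Rev. Lett. **74**, 4706 (1995).

[6] P. W. Brouwer and K. Frahm, Phys. Rev. B **53**, 1490 (1996).

[7] D. Wang and T. Wolfs, arXiv:2610.27532.

[8] J. T. Chalker and M. Bernhardt, Phys. Rev. Lett. **70**, 982 (1993).

[9] K. A. Muttalib and J. R. Klauder, Phys. Rev. Lett. **82**, 4272 (1999); K. A. Muttalib and V. A. Gopar, Phys. Rev. B **66**, 115318 (2002).

[10] L. C. G. Rogers and J. W. Pitman, Ann. Probab. **9**, 573 (1981); P. Bougerol and T. Jeulin, Probab. Theory Relat. Fields **124**, 517 (2002).

[11] L. Jones and N. O'Connell, ALEA **2**, 1 (2006); T. Assiotis, arXiv:2107.05028.

[12] C. Hagendorf and C. Texier, J. Phys. A **41**, 405302 (2008); A. Grabsch and C. Texier, arXiv:1506.05322.

[13] A. Hüffmann, J. Phys. A **23**, 5733 (1990).

[14] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).

[15] F. A. Berezin and F. I. Karpelevich, Dokl. Akad. Nauk SSSR **118**, 9 (1958); B. Hoogenboom, Ark. Mat. **20**, 69 (1982).

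[16] E. K. Narayanan, A. Pasquale, and S. Pusti, Adv. Math. **252**, 227 (2014).

[17] K. A. Muttalib, J. Phys. A **28**, L159 (1995); A. Borodin, Nucl. Phys. B **536**, 704 (1999).

[18] *NIST Digital Library of Mathematical Functions*, Eq. 15.8.10.
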